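\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short solution of the coarse Schottky problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ji and Leuzinger proved that every principally polarized abelian variety of dimension $g$ lies
within a distance $\delta_g$ of the Jacobian locus, and even of its hyperelliptic part, so that
both loci fill the asymptotic cone of the Siegel modular variety $\mathcal A_g$. We give an
elementary proof of this theorem. It consists of a trace inequality, an induction on a shortest
lattice vector, and the computation of the energy of two explicit $1$-forms on a torus. Neither
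Siegel sets nor expansions of degenerating period matrices are needed. The proof is effective:
one can take $\delta_g=g^{3/2}\log 4$.
\end{abstract}

\section{Introduction}

Let $\mathcal H_g$ be the {\it Siegel upper half space}, whose points are the symmetric complex
$g\times g$ matrices $Z=X+iY$ with $Y$ positive definite. Up to a constant factor, its only
$Sp(g,\R)$-invariant Riemannian metric is
$$
ds^2=\textup{tr}\,(Y^{-1}\,dZ\;Y^{-1}\,d\bar Z),
$$
and we fix this normalization. The {\it Siegel modular variety}
$\mathcal A_g=Sp(g,\Z)\backslash\mathcal H_g$ classifies principally polarized abelian varieties
of dimension $g\geq 1$. We write $d$ for the quotient distance on $\mathcal A_g$.

The Jacobians $J(M)$ of the compact Riemann surfaces $M$ of genus $g$ form the {\it Jacobian
locus} $\mathcal J_g\subset\mathcal A_g$. Those for which $M$ is hyperelliptic, i.e., a branched
double cover of the sphere, form a subset $J(\mathcal{HE}_g)$. The {\it Schottky problem} asks
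for a description of $\mathcal J_g$; see \cite{Mu}. Buser and Sarnak \cite{BuS} found that for
large $g$ all Jacobians lie in a part of $\mathcal A_g$ of very small relative volume. This led
Farb \cite[Problem 4.11]{Fa} to ask about the large scale shape of $\mathcal J_g$ for fixed $g$.

His question concerns the {\it asymptotic cone} $\textup{Cone}_\infty(\mathcal A_g)$, the pointed
Gromov-Hausdorff limit of the spaces $(\mathcal A_g,\frac1n d)$ as $n\to\infty$. Each point of
this cone is the limit of a sequence of points $x_n\in(\mathcal A_g,\frac1n d)$. The subset
{\it determined by} $\mathcal N\subset\mathcal A_g$ consists of the limits of such sequences with
all $x_n\in\mathcal N$. The {\it coarse Schottky problem} is to find the subset determined by
$\mathcal J_g$. It was solved by Ji and Leuzinger \cite[Theorems 1.1 and 1.2]{JL}.

\begin{theorem}[Ji--Leuzinger]\label{main}
For some constant $\delta_g$ depending only on $g$, the $\delta_g$-neighbourhood of
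$\mathcal J_g$ is all of $\mathcal A_g$. The subset of $\textup{Cone}_\infty(\mathcal A_g)$
determined by $\mathcal J_g$ is the whole cone. Both statements also hold for
$J(\mathcal{HE}_g)$.
\end{theorem}

They left open the problem of bounding $\delta_g$ effectively. We deduce Theorem \ref{main} from
the following result, which gives such a bound.

\begin{theorem}\label{eff}
For every $A\in\mathcal A_g$ there is a hyperelliptic Riemann surface $M$ of genus $g$ with
$$
d(A,J(M))<g^{3/2}\log 4.
$$
\end{theorem}

The proof in \cite{JL} has two steps. Reduction theory and the metric results of \cite{JM} and
\cite{Le} show that a Weyl chamber, whose points are products of elliptic curves, is a net in
$\mathcal A_g$. Then Fay's expansions of abelian differentials near a node \cite{Fay}, extended to
$g-1$ nodes, show that such products are limits of Jacobians. One could instead quote Siegel's
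fundamental domain \cite{Si} and the description of the closure of $\mathcal J_g$ in \cite{Ho} and
\cite[p.~74]{Mu}, but the work is then done in those references.

We keep from \cite{JL} the passage through products of elliptic curves, as well as the
hyperelliptic chain of tori. The simplification is that both steps reduce to {\it upper bounds
for the lengths of the $2g$ vectors of one symplectic basis} (Lemma \ref{trace}). No lower bounds
and no off-diagonal periods have to be estimated. The upper bounds are proved directly, for an
arbitrary abelian variety in Proposition \ref{basis} and for a chain of tori in Proposition
\ref{chain}. Apart from the definitions recalled below, we use only the Cartan decomposition of
$Sp(g,\R)$, the existence of harmonic $1$-forms, and the Riemann-Hurwitz formula.

The two techniques have a long history. Induction on a shortest vector goes back to Hermite and
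to Korkine and Zolotareff \cite{KZ}; for reduction of symplectic lattices in this spirit see
\cite{GHN} and \cite{RT}. Buser and Sarnak \cite{BuS} bounded periods by the energy of test forms.
Muetzel \cite{Mue} and Buser, Makover, Muetzel and Silhol \cite{BMMS} developed that method into
two-sided estimates for all entries of the Gram matrix of a Jacobian, and \cite{BMMS} obtains in
this way the splitting of the Jacobian along a short separating geodesic. We are not aware of an
earlier explicit value of $\delta_g$, and we do not claim that ours is optimal.

\section{Symplectic bases and the metric of Siegel modular varieties}

We view a principally polarized abelian variety $A=V/L$ as a lattice $L$ in a Hermitian vector
space $(V,h)$ such that $\omega:=\textup{Im}\,h$ is integral and unimodular on $L$
(see \cite[Chapter 8]{BL}). We take $h$ antilinear in the first variable and set
$$
(v,w):=\textup{Re}\,h(v,w)=\omega(v,iw),\qquad |v|^2:=(v,v).
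$$
Vectors $e_1,f_1,\ldots,e_k,f_k\in L$ form a {\it symplectic system} if
$\omega(e_j,f_l)=\delta_{jl}$ and $\omega(e_j,e_l)=\omega(f_j,f_l)=0$. In that case
$v\mapsto\sum_{j\leq k}(\omega(e_j,v)f_j-\omega(f_j,v)e_j)$ projects $L$ onto their span. Hence
$L$ is the direct sum of this span and its $\omega$-complement, and $\omega$ is unimodular on the
complement. For $k=g$ the system is a {\it symplectic basis} of $L$, and
\begin{equation}\label{expand}
v=\sum_{j=1}^g\big(\omega(e_j,v)f_j-\omega(f_j,v)e_j\big)\qquad\textup{for all } v\in V.
\end{equation}

A symplectic basis determines a point $Z\in\mathcal H_g$ above $A$. Namely, in the complex
coordinates given by $e_1,\ldots,e_g$, the vectors $e_1,\ldots,e_g,f_1,\ldots,f_g$ are the columns
of $(I_g,Z)$, and $h$ has matrix $Y^{-1}$. Let $P(Z)$ be the real $2g\times 2g$ Gram matrix of
these vectors with respect to $(\cdot,\cdot)$. The action of $\gamma\in Sp(g,\R)$ amounts to a
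real symplectic change of basis, so $P(\gamma\cdot Z)={}^t\!B\,P(Z)\,B$ for an invertible matrix
$B$ depending only on $\gamma$.

For $t=(t_1,\ldots,t_g)\in\R_{>0}^g$ let $E_t\in\mathcal A_g$ be the class of
$i\,\textup{Diag}(t_1,\ldots,t_g)$. It is the product of the elliptic curves $\C/(\Z+it_j\Z)$.

\begin{lemma}\label{trace}
For every symplectic basis of $A\in\mathcal A_g$ and every $t\in\R_{>0}^g$,
$$
\cosh\frac{d(A,E_t)}{\sqrt g}\ \leq\ \frac1{2g}\sum_{j=1}^g\big(t_j|e_j|^2+t_j^{-1}|f_j|^2\big).
$$
\end{lemma}

\emph{Proof}. Let $Z$ correspond to the basis and let $W=i\,\textup{Diag}(t_j)$. Since
$P(W)=\textup{Diag}(t_1^{-1},\ldots,t_g^{-1},t_1,\ldots,t_g)$, the sum on the right is
$\textup{tr}\,(P(W)^{-1}P(Z))$. This trace is an $Sp(g,\R)$-invariant of the pair $(W,Z)$. By the
Cartan decomposition (see \cite{Si}), some element of $Sp(g,\R)$ moves the pair to
$(iI_g,\,i\,\textup{Diag}(\exp r_j))$ with $r_j\in\R$. So the trace equals $2\sum\cosh r_j$.
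The path $i\,\textup{Diag}(\exp sr_j)$, $0\leq s\leq1$, shows that $d(A,E_t)^2\leq\sum r_j^2$.
As $s\mapsto\cosh\sqrt s=\sum_k s^k/(2k)!$ is increasing and convex for $s\geq0$, we get
$\cosh(d(A,E_t)/\sqrt g)\leq\frac1g\sum\cosh r_j$.
\hfill$\Box$

\begin{proposition}\label{basis}
Every $A\in\mathcal A_g$ has a symplectic basis with
$$
\sum_{j=1}^g|e_j|\,|f_j|\ \leq\ c_g:=\tfrac23(4^g-1).
$$
\end{proposition}

\emph{Proof}. We use induction, starting with the empty case $g=0$. Let $e$ be a shortest nonzero
vector of $L$. Call $v\in L$ {\it reduced} if $|(v,e)|\leq\frac12|e|^2$. Any $v\in L$ can be made
reduced by adding an integer multiple of $e$.

Since $e$ is primitive, $\omega(e,f_0)=1$ for some $f_0\in L$. Let $L_0\subset L$ be the
$\omega$-complement of $e,f_0$, and let $V'\subset V$ be the Hermitian orthogonal complement of
$\C e$. The hyperplane $\omega(e,\cdot)=0$ equals $\R e\oplus V'$ and contains $L_0$. Its projection
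$v\mapsto v'$ to $V'$ preserves $\omega$, and therefore maps $L_0$ isomorphically onto a lattice
$L'\subset V'$ on which $\omega$ is unimodular.

Take the basis of $L'$ given by the induction hypothesis, lift its vectors to $L_0$, and make them
reduced. We obtain a symplectic system $e_j,f_j\in L$, $j<g$, which is $\omega$-orthogonal to $e$
and has $\sum_{j<g}|e_j'|\,|f_j'|\leq c_{g-1}$. Each of its vectors $v$ satisfies
$|v|^2\leq|v'|^2+\frac14|e|^2\leq|v'|^2+\frac14|v|^2$, that is, $|v|^2\leq\frac43|v'|^2$. Thus
$$
S:=\sum_{j<g}|e_j|\,|f_j|\ \leq\ \tfrac43\,c_{g-1}.
$$

The $\omega$-complement of this system in $L$ is unimodular and contains $e$. So it contains a
reduced vector $f$ with $\omega(e,f)=1$, and $e_g:=e$, $f_g:=f$ complete the system to a symplectic
basis. Now apply (\ref{expand}) to the vector $ie$:
$$
ie=|e|^2f-(f,e)\,e+\sum_{j<g}\big((e_j,e)f_j-(f_j,e)e_j\big).
$$
Solve for $|e|^2f$, take norms and divide by $|e|$. Since $f$ and the $e_j,f_j$ with $j<g$ are
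reduced, and none of them is shorter than $e$, this gives
$$
|e|\,|f|\ \leq\ 1+\tfrac12|e|^2+\tfrac12\sum_{j<g}|e|\,\big(|e_j|+|f_j|\big)
\ \leq\ 1+\tfrac12|e|\,|f|+S.
$$
Hence $|e|\,|f|\leq2+2S$, and $\sum_{j\leq g}|e_j|\,|f_j|\leq2+3S\leq2+4c_{g-1}=c_g$.
\hfill$\Box$

\begin{corollary}\label{net}
For every $A\in\mathcal A_g$ there is $t\in\R_{>0}^g$ with $d(A,E_t)<g^{3/2}\log4$.
\end{corollary}

\emph{Proof}. Apply Lemma \ref{trace} to the basis of Proposition \ref{basis} with
$t_j=|f_j|/|e_j|$. Then
$\exp(d(A,E_t)/\sqrt g)<2\cosh(d(A,E_t)/\sqrt g)\leq 2c_g/g\leq4^g$.
\hfill$\Box$

\section{Chains of tori and their Jacobians}

Let $M$ be a compact Riemann surface. By Poincar\'e duality, $J(M)=V/L$ where $V=H^1(M,\R)$ and
$L=H^1(M,\Z)$. Here $\omega([\alpha],[\beta])=\int_M\alpha\wedge\beta$, and multiplication by $i$
is the Hodge star on harmonic representatives (see \cite[Chapter III]{FK} and \cite{BuS}).
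Harmonic forms are $L^2$-orthogonal to exact forms, so every closed real $1$-form $\alpha$ satisfies
\begin{equation}\label{dirichlet}
|[\alpha]|^2\ \leq\ \int_M\alpha\wedge*\alpha .
\end{equation}

\begin{proposition}\label{chain}
For every $t\in\R_{>0}^g$ and $\varepsilon>0$ there is a hyperelliptic Riemann surface $M$ of
genus $g$ with $\cosh(d(J(M),E_t)/\sqrt g)\leq1+\varepsilon$.
\end{proposition}

\emph{Proof}. Choose a smooth function $u:\R/\Z\to[0,1+\varepsilon]$ which vanishes near $0$ and
near $\frac12$ and has $\int_0^1u=1$. Then $\int_0^1u^2\leq1+\varepsilon$. On the torus
$T_j=\C/(\Z+it_j\Z)$ write $z=x+it_jy$ with $x,y\in\R/\Z$, and consider the closed forms
$$
\alpha_j=-u(y)\,dy,\qquad\beta_j=u(x)\,dx.
$$
Since $*dx=t_j\,dy$ and $*dy=-t_j^{-1}dx$, we have
\begin{equation}\label{energy}
\int_{T_j}\alpha_j\wedge\beta_j=1,\qquad
\int_{T_j}\alpha_j\wedge*\alpha_j\leq\frac{1+\varepsilon}{t_j},\qquad
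\int_{T_j}\beta_j\wedge*\beta_j\leq(1+\varepsilon)\,t_j.
\end{equation}

Take $\rho>0$ so small that in each $T_j$ the closed discs of radius $2\rho$ about $z=0$ and
$z=\frac12$ are embedded, are disjoint, and miss both the supports of $\alpha_j,\beta_j$ and the
circles $x=\frac14$ and $y=\frac14$. For each $j<g$ use the coordinate $\zeta=z-\frac12$ near
$\frac12\in T_j$ and the coordinate $\eta=z$ near $0\in T_{j+1}$. Remove the discs
$|\zeta|\leq\rho/2$ and $|\eta|\leq\rho/2$, and identify the annuli $\rho/2<|\zeta|<2\rho$ and
$\rho/2<|\eta|<2\rho$ by $\zeta\eta=\rho^2$. The resulting Riemann surface $M$ is a connected sum
of the $g$ tori.

The involutions $z\mapsto-z$ of the tori act by $(\zeta,\eta)\mapsto(-\zeta,-\eta)$, so together
they define a holomorphic involution of $M$. Its fixed points are the $2$-torsion points that have
not been removed, and there are $4g-2(g-1)=2g+2$ of them. By the Riemann-Hurwitz formula the
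quotient is a sphere. Thus $M$ is hyperelliptic.

Extend $\alpha_j$ and $\beta_j$ by zero to smooth closed forms on $M$. The circles $x=\frac14$ and
$y=\frac14$ of the $g$ tori generate $H_1(M,\Z)$, and the periods over them are $0$ or $\pm1$. So
the classes $e_j=[\alpha_j]$ and $f_j=[\beta_j]$ are integral. Forms with different indices have
disjoint supports, so by (\ref{energy}) these classes are a symplectic basis of $H^1(M,\Z)$.
By (\ref{dirichlet}) and (\ref{energy}),
$$
t_j|e_j|^2+t_j^{-1}|f_j|^2\leq2(1+\varepsilon)\qquad(1\leq j\leq g),
$$
and Lemma \ref{trace} gives the claim.
\hfill$\Box$

\section{The coarse density of the Jacobian locus}

\subsection{The proof of Theorem \ref{eff}}

Given $A$, Corollary \ref{net} provides $t$ with $d(A,E_t)<g^{3/2}\log4$. By Proposition
\ref{chain} there are hyperelliptic Jacobians arbitrarily close to $E_t$. The triangle inequality
completes the proof.
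\hfill$\Box$

\subsection{The proof of Theorem \ref{main}}

Since $J(\mathcal{HE}_g)\subset\mathcal J_g$, it suffices to treat $J(\mathcal{HE}_g)$. The first
statement is Theorem \ref{eff}, with $\delta_g=g^{3/2}\log4$. For the second, let
$p\in\textup{Cone}_\infty(\mathcal A_g)$ be the limit of points $x_n\in(\mathcal A_g,\frac1nd)$.
Choose $x_n'\in J(\mathcal{HE}_g)$ with $d(x_n,x_n')<\delta_g$. Then $\frac1nd(x_n,x_n')\to0$, so
$p$ is also the limit of the points $x_n'$.
\hfill$\Box$

\end{document}
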